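\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Ch}{\mathscr{C}}
\newcommand{\Det}{\mathscr{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Staircases and the Foulkes--Howe Problem\\ for the Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Foulkes--Howe conjecture predicted that products of $n$ linear forms satisfy no equation of degree at most $n$. This is false for $n=5$ and $n=6$. We prove that the prediction is correct for every $n$ if products are replaced by $n\times n$ determinants. Our main result is that the determinant orbit closure also has no equation, of any degree, whose type has at most $cn^{3/2}$ boxes below the first row.

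In both ranges the multiplicities in its coordinate ring therefore equal plethysm coefficients, and these are at most rectangular Kronecker coefficients. Moreover, every equation that separates a padded form of degree $m$ from the determinant has degree greater than $cn^{3/2}/m$.
\end{abstract}

{\noindent\footnotesize Keywords: Plethysm; Foulkes--Howe conjecture; Determinant orbit closure; Kronecker coefficients; Geometric complexity theory\par}

\smallskip
{\noindent\footnotesize MSC2020: 20C30, 14M12, 68Q17\par}

\section{Introduction}
Let $V$ be a finite dimensional complex vector space. Foulkes \cite{Fou} conjectured that $\Sym^d\Sym^nV$ is a $\GL(V)$ subrepresentation of $\Sym^n\Sym^dV$ whenever $d\le n$. There is a canonical map $\Psi_{d,n}$ between these spaces. Up to duality, its kernel consists of the degree $d$ equations of the Chow variety $\Ch_n\subseteq\Sym^nV$, the variety of products of $n$ linear forms. The Foulkes--Howe conjecture, which goes back to Hadamard, thus says that $\Ch_n$ has no equations of degree at most $n$.

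M\"uller and Neunh\"offer \cite{MN} disproved this for $n=5$. Cheung, Ikenmeyer and Mkrtchyan \cite{CIM} determined $\ker\Psi_{5,5}$, found a kernel for $\Psi_{6,6}$, and proved Foulkes' conjecture for $d=5$. Recent preprints treat $d=6$ \cite{OA1} and show that $\Psi_{d,n}$ is injective for $n\ge d(d-1)$ \cite{OA2}. The latter result excludes equations of $\Ch_n$ up to degree about $\sqrt n$.

As pointed out in \cite{CIM}, one reason to study $\Ch_n$ is that it lies in the variety
\[
\Det_n:=\overline{\{\det X\mid X\text{ an $n\times n$ matrix with entries in }V\}}\subseteq\Sym^nV .
\]
For $\dim V=n^2$ this is the determinant orbit closure. Geometric complexity theory looks for equations of $\Det_n$ that do not vanish on a \emph{padded form} $z_0^{n-m}p$, where $z_0\in V$ and $p\in\Sym^mV$, for example with $p$ the permanent. In this paper we ask how small an equation of $\Det_n$ can be.

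An irreducible representation in the degree $d$ part of $\IC[\Sym^nV]$ is the dual of some $\{\la\}$ with $|\la|=nd$. We call $\la$ its \emph{type}, and we write $|\bar\la|:=|\la|-\la_1$ for the number of boxes below the first row. For large $\dim V$ the multiplicity of this type is the plethysm coefficient $a_\la(d[n])$. By Kadish and Landsberg \cite{KL}, only types with $|\bar\la|\le md$ can be nonzero on padded forms.

Ikenmeyer and Panova \cite{IP} proved that $a_\la(d[n])$ is at most the rectangular Kronecker coefficient $g(\la,n\times d,n\times d)$ if $|\bar\la|\le n$. Hence a comparison of these two numbers can only give separating equations of degree $d>n/m$. B\"urgisser, Ikenmeyer and Panova \cite{BIP} showed that no equations at all exist with $|\bar\la|\le md$ and $md^2\le n$. In the other direction, Landsberg, Manivel and Ressayre \cite{LMR} found equations of degree $n(n-1)$.

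We prove the following, with the absolute constant $c=10^{-7}$, which has not been optimized.

\begin{theorem}\label{thm:main}
Let $\la$ be a partition of $nd$. The type $\la$ does not occur in the vanishing ideal of $\Det_n$ if
\begin{enumerate}
\item[(a)] $d\le n$, or
\item[(b)] $|\bar\la|\le cn^{3/2}$.
\end{enumerate}
\end{theorem}

Part (a) is the Foulkes--Howe conjecture with $\Det_n$ in place of $\Ch_n$, and its proof is short. Part (b) takes up most of the paper. It also fails for $\Ch_n$ when $n$ is large, because Brill's equations contain the type $(n^2-2,n,2)$, see \cite{Guan}.

\begin{corollary}\label{cor:kron}
Suppose that $\la$ has at most $\dim V$ rows and satisfies (a) or (b). Then its multiplicity in $\IC[\Det_n]$ equals $a_\la(d[n])$, and
\[
a_\la(d[n])\le g(\la,n\times d,n\times d).
\]
\end{corollary}

\begin{corollary}\label{cor:degree}
Let $1\le m\le n$ and $p\in\Sym^mV$. A polynomial that vanishes on $\Det_n$ but not at $z_0^{n-m}p$ has degree greater than $cn^{3/2}/m$.
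\end{corollary}

Corollary~\ref{cor:degree} applies to every separating polynomial, whether or not it is found by comparing multiplicities. When $n$ is superpolynomial in $m$, the bound is $n^{3/2-o(1)}$.

Theorem~\ref{thm:main}(b) comes from a statement about characteristic polynomials. Let $M$ be an $n\times n$ matrix of linear forms and write
\[
\det(1-M)=1+P_1+\cdots+P_n,
\]
where $P_j$ is homogeneous of degree $j$. Give each coefficient of $P_j$ the \emph{weight} $j$. The weight of a polynomial in these coefficients is the largest weight of its monomials.

\begin{theorem}\label{thm:weight}
No nonzero polynomial of weight at most $cn^{3/2}$ in the coefficients of $P_1,\ldots,P_n$ vanishes for all $M$.
\end{theorem}

\begin{remark}
These results do not settle Foulkes' conjecture itself. We also do not know whether the exponent $3/2$ is optimal. It cannot exceed $2$: the quadratic form $P_1^2-2P_2=\tr M^2$ has rank at most $n^2$, which for large $\dim V$ gives relations of weight $2n^2+2$.
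\end{remark}

\subsubsection*{Organization of the paper}
Section~\ref{sec:reduction} derives Theorem~\ref{thm:main}(b) and the corollaries from Theorem~\ref{thm:weight} and Theorem~\ref{thm:main}(a). Section~\ref{sec:contract} gives an overview, introduces contractions, and proves Theorem~\ref{thm:main}(a). Section~\ref{sec:low} treats the $P_j$ with $j$ at most a small multiple of $n$. Section~\ref{sec:block} proves a vanishing statement that gives access to the remaining $P_j$. Section~\ref{sec:final} chooses the parameters and proves Theorem~\ref{thm:weight}.

\section{Reduction to polynomials of small weight}\label{sec:reduction}
Choose a basis $z_0,\ldots,z_N$ of $V$. Let $\cP_j$ be the space of forms of degree $j$ in $z_1,\ldots,z_N$ and let $\cP_{\le k}:=\cP_0\oplus\cdots\oplus\cP_k$. Setting $z_0=1$ identifies $\Sym^kV$ with $\cP_{\le k}$. From now on \emph{linear} forms are elements of $\cP_1$, and \emph{affine} forms are elements of $\cP_{\le1}$.

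Let $\cE_n$ be the set of polynomials with constant term $1$ that are determinants of $n\times n$ matrices of affine forms. Multiplying by the inverse of the constant part shows that these are exactly the polynomials $\det(1-M)$ with $M$ linear. Block diagonal matrices give $\cE_n\cE_{n'}\subseteq\cE_{n+n'}$ and $\cE_n\subseteq\cE_{n+1}$.

Suppose that the type $\la$ occurs in the ideal of $\Det_n$. Then the ideal contains a nonzero torus weight vector in which $z_0$ is counted $\la_1$ times. It is homogeneous of degree $d$, so it stays nonzero when we set the coefficient of $z_0^n$ to $1$. The result has weight $nd-\la_1=|\bar\la|$ and vanishes on $\cE_n$. Thus Theorem~\ref{thm:weight} implies Theorem~\ref{thm:main}(b).

In Corollary~\ref{cor:degree} we may likewise assume that the polynomial is a torus weight vector, say of degree $d$. Since it is nonzero at $z_0^{n-m}p$, one of its monomials involves only $P_0,\ldots,P_m$. Its weight is therefore at most $md$, and Theorem~\ref{thm:weight} gives $md>cn^{3/2}$.

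The first assertion of Corollary~\ref{cor:kron} restates Theorem~\ref{thm:main}. For the second, composition with $\det$ embeds $\IC[\Det_n]_d$ into the $\mathsf{SL}_n\times\mathsf{SL}_n$ invariants of degree $nd$ on $\IC^n\otimes\IC^n\otimes V$. By Schur--Weyl duality the type $\la$ occurs there $g(\la,n\times d,n\times d)$ times, see \cite{BLMW}.

\section{Contractions}\label{sec:contract}
\subsection{Overview}
Given a nonzero polynomial $f$ of weight at most $w$, we must find a point of $\cE_n$ at which it does not vanish. We first show that matrices of size $O(H+w^{2/3})$ suffice if $f$ involves only $P_1,\ldots,P_{H-1}$. We take $H$ proportional to $n$. Then $f$ has degree $O(w/n)$ in the other variables.

To move those variables we attach a long path to a generic block $M$. This adds to $\det(1-M)$ a product of affine forms multiplied by a cofactor of $1-M$. Lemma~\ref{lem:chow} replaces most of the product by an arbitrary polynomial, and Proposition~\ref{pro:block} removes the cofactor. Each of these three steps needs $w=O(n^{3/2})$.

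\subsection{Contracting one slot}
Let $E$ be a finite dimensional vector space. We repeatedly use the following standard fact about $\mathfrak{sl}_2$. It also underlies Ikenmeyer's proof \cite{Ike} of McKay's propagation theorem \cite{McK}.

\begin{lemma}\label{lem:sl2}
Let $\phi(y)\in(\Sym^kE)^*$ depend polynomially on $y\in E$, with degree less than $k$. If $\phi(y)(yg)=0$ for all $y\in E$ and $g\in\Sym^{k-1}E$, then $\phi=0$.
\end{lemma}
\begin{proof}
The polynomial $\phi(y)(x^k)$ on $E\times E$ is killed by the raising operator $\sum_i y_i\,\partial/\partial x_i$. Its part of degree $e$ in $y$ has $\mathfrak{sl}_2$ weight $e-k<0$. In a finite dimensional representation the raising operator is injective on negative weights.
\end{proof}

The functional may depend on further parameters. To \emph{contract} a slot of a multilinear form with $y$ means to replace the argument in that slot by $yg$, where $g$ is a new argument of degree one less. By Lemma~\ref{lem:sl2}, a nonzero form stays nonzero under contraction if its current degree in $y$ is less than the current degree of the slot.

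\subsection{Staircases}
For $x_j,\xi_j,y_j\in E$ define the \emph{staircase}
\[
Z_i:=x_1\cdots x_{i-1}\,\xi_i\,y_{i+1}\cdots y_k\in\Sym^kE,\qquad 1\le i\le k.
\]
\begin{lemma}\label{lem:stair}
For $r\le k$ the tensors $Z_1\otimes\cdots\otimes Z_r$ span $(\Sym^kE)^{\otimes r}$.
\end{lemma}
\begin{proof}
Let $T$ be a nonzero $r$-linear form. We reach $T(Z_1,\ldots,Z_r)$ by contractions that preserve nonvanishing.

For $j=k,k-1,\ldots,2$ contract all slots $i<j$ with $y_j$. At that moment each of them has degree $j$, and the degree in $y_j$ is at most $j-2$. Slot $i$ now has degree $i$, and we contract it with $\xi_i$. Finally, for $j=1,\ldots,r-1$ contract the slots $i=j+1,\ldots,r$, in this order, with $x_j$. At that moment slot $i$ has degree $i-j$, and the degree in $x_j$ is $i-j-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $E=V$ and $k=n$. Expansion along the first row gives
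\[
\det\begin{pmatrix}
\tau_1\xi_1&\tau_2\xi_2&\cdots&\tau_n\xi_n\\
-x_1&y_2&&\\
&\ddots&\ddots&\\
&&-x_{n-1}&y_n
\end{pmatrix}=\sum_{i=1}^n\tau_iZ_i\qquad(\tau_i\in\IC).
\]
Let $f$ be a nonzero form of degree $d\le n$ with polarization $T$. The coefficient of $\tau_1\cdots\tau_d$ in $f(\sum_i\tau_iZ_i)$ is $d!\,T(Z_1,\ldots,Z_d)$. By Lemma~\ref{lem:stair} it is not identically zero.
\end{proof}

\subsection{Products of linear forms}
The next lemma is a slightly weaker form of the theorem of \cite{OA2}. We include a proof for completeness and claim no novelty for it.

\begin{lemma}\label{lem:chow}
If $k\ge r^2$, then a form $f$ of degree $r$ on $\Sym^kE$ that vanishes on all products of $k$ elements of $E$ is zero.
\end{lemma}
\begin{proof}
The case $r=0$ is clear, and we use induction. Let $P=x^ry_1\cdots y_{k-r}$. Binary forms split, so $f$ vanishes at $(x^r+\varepsilon\xi^r)y_1\cdots y_{k-r}$. Hence the differential $df_P$ becomes zero after contraction with $y_1,\ldots,y_{k-r}$. It has degree $r-1$ in each $y_j$, so $df_P=0$ by Lemma~\ref{lem:sl2}.

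Let $g$ be a first partial derivative of $f$. By induction, $g(x^rQ)=0$ for all $Q\in\Sym^{k-r}E$. So the polarization of $g$ becomes zero when each of its $r-1$ slots is contracted $r$ times with $x$. Before each contraction the degree in $x$ is less than $r(r-1)$, and the slot has degree greater than $k-r\ge r(r-1)$. Thus $g=0$, and so $f=0$.
\end{proof}

\section{The coefficients of low degree}\label{sec:low}
\begin{proposition}\label{pro:low}
Let $w,H\ge1$ and $s\ge12H+176w^{2/3}$. Then no nonzero polynomial of weight at most $w$ in the coefficients of $P_1,\ldots,P_{H-1}$ vanishes on $\cE_s$.
\end{proposition}

We treat the degrees in dyadic ranges. Put $\mathcal W_h:=\cP_h\oplus\cdots\oplus\cP_{2h-1}$.

\subsection{Double staircases}
Take $k=h$. Let $Z'_i$ be a staircase for $E=\cP_1$, and let $Z''_i$ be an independent staircase for $E=\cP_{\le1}$. We call $\sum_{i=1}^h\tau_iZ'_iZ''_i$ a \emph{double staircase}.

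\begin{lemma}\label{lem:sum}
The projections to $\mathcal W_h$ of sums of $\nu$ double staircases satisfy no nonzero polynomial equation of degree at most $\nu h$.
\end{lemma}
\begin{proof}
Multiplication followed by projection maps $\cP_h\otimes\cP_{\le h}$ onto $\mathcal W_h$. By Lemma~\ref{lem:stair}, for $e\le h$ the projections of $Z'_1Z''_1\otimes\cdots\otimes Z'_eZ''_e$ span $\mathcal W_h^{\otimes e}$.

Let $f\ne0$ have degree $r=e_1+\cdots+e_\nu$ with all $e_j\le h$. Evaluate it on the sum, and extract the coefficient of the product that contains the first $e_j$ parameters $\tau_i$ of the $j$th summand, for every $j$. This is $r!$ times the polarization of the top degree part of $f$, evaluated on a spanning set of $\mathcal W_h^{\otimes r}$. So it is not identically zero.
\end{proof}

A double staircase is the $(1,2)$ entry of
\[
\prod_{j=1}^h
\begin{pmatrix}x'_j&\tau_j\xi'_j&0\\0&0&y'_j\end{pmatrix}
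\begin{pmatrix}x''_j&0\\0&\xi''_j\\0&y''_j\end{pmatrix}.
\]
Put $L:=2h$. After padding with zeros and multiplying the last factor by a matrix unit, the double staircase equals $\tr(C_1\cdots C_L)$. Here the $C_j$ are $3\times3$ matrices of affine forms, and the entries of $C_j$ are linear for odd $j$.

\subsection{Packing many staircases into one trace}
The degeneration in the next proof is of the kind introduced by Strassen \cite{Str} for matrix multiplication. For longer products see \cite{VC,CGZ}.

\begin{lemma}\label{lem:pack}
Let $q\ge1$. Every sum of $Lq^2$ double staircases is a limit of traces $\tr(B_1\cdots B_L)$, where the $B_j$ are affine matrices of size $6Lq$ and are linear for odd $j$.
\end{lemma}
\begin{proof}
Index the summands $\tr(C_1^{p,\sigma}\cdots C_L^{p,\sigma})$ by the integers $0\le p<Lq$ and $0\le\sigma<q$. We use matrices of $3\times3$ blocks, with block indices $0,\ldots,2Lq-1$. Let $B_j$ have the block $\varepsilon^{L\sigma^2}C_j^{p,\sigma}$ in position $(p+(j-1)\sigma,\ p+j\sigma)$, and zero blocks elsewhere. For fixed $j$ this position determines $(p,\sigma)$. Let $J$ be the constant matrix whose block in position $(p',p)$ is $\varepsilon^{-(p'-p)^2}$ times the identity.

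The trace of $B_1\cdots B_LJ$ is a sum over sequences $p_0,\ldots,p_L$ of block indices. With $\sigma_j:=p_j-p_{j-1}$, the exponent of $\varepsilon$ in such a term is
\[
L\sum_j\sigma_j^2-\Big(\sum_j\sigma_j\Big)^2\ \ge\ 0.
\]
It is zero exactly when all $\sigma_j$ equal one number $\sigma$. The nonzero terms of this kind are the given summands. Absorb $J$ into $B_L$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Combining the ranges}
\begin{proof}[Proof of Proposition~\ref{pro:low}]
For each $h$ we choose a family of products $B=B_1\cdots B_L$ as follows.
\begin{itemize}
\item If $h^3\le w$, use Lemma~\ref{lem:pack} with $q=\lceil\sqrt{w/h^3}\,\rceil$. Then $\nu=2hq^2$.
\item If $h^3>w$, use block diagonal matrices $B_j$ with $\nu=\lceil w/h^2\rceil$ blocks, one for each double staircase.
\end{itemize}
In both cases $\nu h\ge w/h$. By Lemma~\ref{lem:sum}, the projections of $\tr B$ to $\mathcal W_h$ satisfy no nonzero equation of degree at most $w/h$. The entries of $B$ have no terms of degree less than $h$. Therefore $-\log\det(1-B)=\sum_{j\ge1}\tr(B^j)/j$ has no such terms either, and it agrees with $\tr B$ in degrees less than $2h$.

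The polynomial $\det(1-B)$ is the determinant of the block matrix with identity blocks on the diagonal and $-B_j$ in the cyclic position $(j,j+1)$. The size of this matrix is $24h^2q\le48\sqrt{wh}$ in the first case, and $6h\nu\le6w/h+6h$ in the second. Multiply these determinants over all powers of two $h<H$. The total size is at most
\[
\frac{48\,w^{2/3}}{1-2^{-1/2}}+12w^{2/3}+12H\le s,
\]
so all these products lie in $\cE_s$.

Let $f$ have weight at most $w$ and vanish on $\cE_s$. Write $-\log P=K_1+K_2+\cdots$. The passage from $P_1,\ldots,P_{H-1}$ to $K_1,\ldots,K_{H-1}$ is an invertible, weight preserving polynomial substitution, so we regard $f$ as a polynomial in the $K_j$. Its degree in the coordinates of $\mathcal W_h$ is at most $w/h$.

Take the largest $h$ and fix all other factors. The factor with index $h$ adds the projection of $\tr B$ to the coordinates of $\mathcal W_h$ and leaves the lower coordinates unchanged. Hence $f$ vanishes for arbitrary values of the coordinates of $\mathcal W_h$. So every coefficient of $f$ with respect to these coordinates vanishes on the products of the remaining factors. Repeating the argument with decreasing $h$ gives $f=0$.
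\end{proof}

\section{Removing a generic block}\label{sec:block}
In this section $M$ is an $s\times s$ matrix of linear forms with indeterminate coefficients. The row vector $u$ and the column vector $v$ have $s$ indeterminate scalar entries each. The \emph{degree in $M$} means the degree in the coefficients of $M$. Consider the power series in $z_1,\ldots,z_N$
\[
\rho:=u(1-M)^{-1}v=uv+uMv+uM^2v+\cdots.
\]
It is invariant under the action $(M,u,v)\mapsto(gMg^{-1},ug^{-1},gv)$ of $\GL_s$.

\subsection{Balancing the rows}
\begin{lemma}\label{lem:balance}
Let $\Phi\ne0$ be a finite dimensional $\GL_s$-stable space of vector valued polynomials in $(M,u,v)$ that are homogeneous of degree $\mu$ in $M$ and of degree $D$ in $u$. Then some element of $\Phi$, evaluated at $u=(1,0,\ldots,0)$, contains a monomial whose degree $\delta$ in the first row of $M$ satisfies
\[
\lfloor\mu/s\rfloor\le\delta\le\mu/s+D .
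\]
\end{lemma}
\begin{proof}
For $p\ne q$ the space $\Phi$ is stable under the derivation
\[
X_{pq}=L_{pq}+R_{pq}-u_p\,\partial/\partial u_q,
\]
where
\[
L_{pq}=\sum_jM_{qj}\frac{\partial}{\partial M_{pj}},\qquad
R_{pq}=v_q\frac{\partial}{\partial v_p}-\sum_iM_{ip}\frac{\partial}{\partial M_{iq}} .
\]
These sums also run over the $N$ coefficients of each entry. The operator $L_{pq}$ moves one unit of degree from row $p$ to row $q$, and $R_{pq}$ preserves all row degrees.

Let $\Phi^{(i)}$ be spanned by the $i$th partial derivatives of elements of $\Phi$ with respect to $u_2,\ldots,u_s$, evaluated at $u=(1,0,\ldots,0)$. The formula for $X_{1q}$ gives
\[
\Phi^{(i+1)}\subseteq\Phi^{(i)}+\sum_{q\ne1}(L_{1q}+R_{1q})\Phi^{(i)}.
\]
Thus $\Phi^{(0)}\ne0$. Moreover, if $e$ is the least first row degree of a monomial occurring in $\Phi^{(0)}$, then all monomials occurring in $\Phi$ have first row degree at least $e-D$. Since $\Phi$ is stable under permutation matrices, one of them has first row degree at most $\mu/s$. Hence $e\le\mu/s+D$.

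It remains to raise a first row degree that is less than $\lfloor\mu/s\rfloor$ by one. Let $\chi\in\Phi^{(0)}$ have a nonzero component $\chi_\kappa$ with row degrees $\kappa=(\kappa_1,\ldots,\kappa_s)$, where $\kappa_1<\lfloor\mu/s\rfloor$. Choose $p$ with $\kappa_p>\kappa_1$. Then $L_{p1}\chi_\kappa\ne0$ by the $\mathfrak{sl}_2$ argument of Lemma~\ref{lem:sl2}. Let $\kappa'$ be its row degrees. The formula for $X_{p1}$ shows that $(L_{p1}+R_{p1})\chi$ lies in $\Phi^{(0)}$. Its $\kappa'$ component is $L_{p1}\chi_\kappa+R_{p1}\chi_{\kappa'}$. Either this component or $\chi_{\kappa'}$ is nonzero, so $\kappa'$ occurs in $\Phi^{(0)}$.
\end{proof}

\subsection{A vanishing statement}
Fix positive integers $t_0<k$, $s_0$ and $A$, and put $\Delta:=s_0+2(k-t_0)$. Assume that
\begin{equation}\label{eq:standing}
A\ge k-t_0\qquad\text{and}\qquad 2\Delta\le t_0 .
\end{equation}

\begin{definition}\label{def:sol}
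A \emph{solution with data $(s,t,r,D,W)$} is a family $\psi=(\psi_j)_{t<j<k+s}$ of functionals $\psi_j\in\cP_j^*\otimes\IC[M,u,v]$ with the following two properties. First, $\psi_j$ is homogeneous of degree $r$ in $v$, of degree $D$ in $u$, and of degree $W-(j-t_0)$ in $M$. Second, if we regard $\psi$ as a functional on power series that is zero in all other degrees, then
\[
\psi(\rho g)=0\qquad\text{for all } g\in\cP_j,\ t<j\le k .
\]
The data are \emph{admissible} if
\begin{enumerate}
\item[(i)] $1\le s\le s_0$, $t\ge t_0$ and $t+r<k$,
\item[(ii)] $W+r\le As+\Delta$,
\item[(iii)] $W\le t_0$ or $D^2+6AW\le t_0^2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pro:block}
Every solution with admissible data is zero.
\end{proposition}

The proof removes one row and one column of $M$ at a time. Condition (ii) prevents the degree from accumulating in the last rows, and condition (iii) keeps Lemma~\ref{lem:sl2} applicable.

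\begin{proof}
We use induction on $s$. Suppose that there are nonzero solutions, and let $l$ be the largest index for which one of them has $\psi_l\ne0$. If $l\le k$, then the equation for $j=l$ reads $(uv)\psi_l=0$, which is impossible. Thus
\begin{equation}\label{eq:top}
l>k .
\end{equation}
This settles $s=1$, so let $s\ge2$.

\emph{Step 1: Splitting off the first row.}
The components $\psi_l$ of all solutions with the given data form a $\GL_s$-stable space. Their degree in $M$ is $\mu=W-(l-t_0)$. Since $l<k+s_0$ and $r<k-t_0$, we have
\[
W+r-\Delta\le\mu\le W .
\]
Set $u=(1,0,\ldots,0)$. By Lemma~\ref{lem:balance} choose a solution $\psi$ and a monomial $\omega$ in $\psi_l$ whose first row degree $\delta$ satisfies $\mu/s-1<\delta\le\mu/s+D$. Write
\[
M=\begin{pmatrix}\alpha&\beta\\ \gamma&M'\end{pmatrix},\qquad
v=\begin{pmatrix}v_1\\ v'\end{pmatrix},
\]
where $\alpha$ is a single linear form. The Schur complement formula gives $\rho=(v_1+\sigma)/\eta$ with
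\[
\sigma=\beta(1-M')^{-1}v',\qquad \eta=1-\alpha-\beta(1-M')^{-1}\gamma .
\]
Define $\chi_j(g):=\psi(g/\eta)$ for $g\in\cP_j$, $j>t$. Then $\chi_l=\psi_l$ and $\chi_j=0$ for $j>l$. Each $\chi_j$ is homogeneous of degree $W-(j-t_0)$ in $M$, and
\begin{equation}\label{eq:chi}
\chi\big((v_1+\sigma)g\big)=0\qquad\text{for all } g\in\cP_j,\ t<j\le k .
\end{equation}

The series $v_1+\sigma$ does not involve $\alpha$ or $\gamma$, and it is homogeneous for the grading $\deg_\beta-\deg_{v'}$. So we may replace $\chi$ first by the coefficient of the $(\alpha,\gamma)$ part of $\omega$, and then by the graded component that contains the rest of $\omega$. Afterwards \eqref{eq:chi} still holds and $\chi_l\ne0$.

Expand $\chi=\sum_{e=0}^rv_1^e\chi^e$ and put $\chi^{-1}:=0$. We will show by induction on $e$ that
\begin{equation}\label{eq:support}
\chi^e_j=0\qquad\text{for } j>t+e+1 .
\end{equation}
This gives $l\le t+r+1\le k$, contrary to \eqref{eq:top}.

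\emph{Step 2: A smaller solution.}
Assume \eqref{eq:support} for $e-1$, and put $t':=t+e$ and $r':=r-e$. The coefficient of $v_1^e$ in \eqref{eq:chi} gives
\[
\chi^e(\sigma g)=-\chi^{e-1}(g)=0\qquad\text{for all } g\in\cP_j,\ t'<j\le k .
\]
Since $\sigma$ has no constant term, these equations involve only $\theta:=(\chi^e_j)_{j>t'+1}$. Suppose that $\theta\ne0$.

The family $\theta$ is homogeneous of degree $r'$ in $v'$ and of degree
\[
D':=\deg_\beta\omega-\deg_{v'}\omega+r'
\]
in $\beta$. Its component $\theta_{j+1}$ has degree $W'-(j-t_0)$ in $M'$, where
\[
W':=W-1-D'-\deg_\alpha\omega-\deg_\gamma\omega .
\]
As $\delta=\deg_\alpha\omega+\deg_\beta\omega$ and $\theta\ne0$, we obtain
\begin{equation}\label{eq:degrees}
D'\le\delta+r,\qquad 0\le W'\le W-D',\qquad W'+r'\le W+r-\delta-1 .
\end{equation}

Consider the cone of rows of the form $\beta=yu'$ with $y\in\cP_1$ and $u'\in\IC^{s-1}$. Among the partial derivatives of $\theta$ with respect to the coefficients of $\beta$, including $\theta$ itself, choose one of least order that does not vanish identically on this cone. Let $\tilde\theta\ne0$ be its restriction. It is homogeneous of some degree $D''\le D'$ in $y$, and of the same degree in $u'$. All derivatives of lower order vanish on the cone, so the Leibniz rule gives
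\[
\tilde\theta\big(y\cdot u'(1-M')^{-1}v'\cdot g\big)=0\qquad\text{for all } g\in\cP_j,\ t'<j\le k .
\]
Let $\psi'(g):=\tilde\theta(yg)$, and expand $\psi'$ in the coordinates of $y$. Each coefficient is a solution with data $(s-1,t',r',D'',W')$.

\emph{Step 3: Admissibility.}
Condition (i) holds because $t'+r'=t+r$. Since $\delta+1>\mu/s\ge(W+r-\Delta)/s$, the last inequality in \eqref{eq:degrees} yields
\[
W'+r'-\Delta\le(W+r-\Delta)(1-1/s)\le A(s-1),
\]
which is (ii).

We check (iii) together with the bound $D'\le t_0$. If $W\le t_0$, both follow from \eqref{eq:degrees}. Otherwise (ii) and \eqref{eq:standing} give $As\ge W-\Delta\ge\Delta$, so $\mu\le W\le2As$. Hence $D'\le2A+D+r\le D+3A$, which implies $D'(D'-6A)\le D^2$. Therefore
\[
D'^2+6AW'\le D'(D'-6A)+6AW\le D^2+6AW\le t_0^2 .
\]
This proves (iii) and $D'\le t_0$.

By the induction on $s$ we get $\psi'=0$. But $\tilde\theta$ has degree at most $t_0$ in $y$, and its components are functionals on spaces $\cP_j$ with $j>t_0$. Lemma~\ref{lem:sl2} gives $\tilde\theta=0$, a contradiction. This proves \eqref{eq:support} and the proposition.
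\end{proof}

\section{Choice of parameters and end of the proof}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Let $w:=\lfloor10^{-7}n^{3/2}\rfloor$, and suppose that $f\ne0$ has weight at most $w$ and vanishes on $\cE_n$. Then $w\ge1$, so $n>40000$. Put
\[
s:=\lfloor n/10\rfloor,\qquad H_0:=\lceil n/300\rceil,\qquad r_0:=\lceil w/H_0\rceil .
\]
These numbers satisfy
\begin{equation}\label{eq:numbers}
1\le r_0\le\sqrt n/100,\qquad w\le r_0s,\qquad 24H_0+176w^{2/3}\le s .
\end{equation}

\emph{Step 1: Choosing a threshold.}
Let $r(H)$ be the degree of $f$ in the coefficients of $P_H,\ldots,P_n$. This function is nonincreasing, and $r(H_0)\le r_0$. Among its values at $H_0+ir_0$, $0\le i\le r_0+1$, two consecutive ones agree. So there is an $H$ with $H_0\le H\le H_0+r_0^2\le2H_0$ and
\[
r:=r(H)=r(H+r_0)\le r_0 .
\]
By \eqref{eq:numbers}, Proposition~\ref{pro:low} applies to $w$, $H$ and $s$. In particular $r\ge1$.

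Let $M,u,v$ be as in Section~\ref{sec:block}, and put
\[
P':=\det(1-M),\qquad G:=u\adj(1-M)v=P'\rho .
\]
Take the part of $f$ that has degree $r$ in $P_H,\ldots,P_n$, and substitute $P'_j$ for $P_j$ for all $j<H$. The result is a form $f_r$ of degree $r$ on $\cP_H\oplus\cdots\oplus\cP_n$. Its coefficients are polynomials of degree at most $w$ in $M$. By the choice of $H$ and Proposition~\ref{pro:low}, its polarization is nonzero on some $\cP_{d_1}\otimes\cdots\otimes\cP_{d_r}$ with all $d_i\ge H+r_0$.

Contract every slot with $H$ independent linear forms $y_1,\ldots,y_H$. Before each contraction the slot has degree greater than $r_0$, and the degree in the form being used is less than $r$. By Lemma~\ref{lem:sl2},
\[
F(R):=f_r(y_1\cdots y_HR),\qquad R\in\cP_{\le n-H},
\]
is not identically zero.

\emph{Step 2: Attaching a path.}
Put $k:=n-H-s+1\ge0.89\,n$, and let $y_{H+1},\ldots,y_{H+k}$ be affine forms with product $Q$. Let $Y$ be the square matrix of size $n-s$ with $y_2,\ldots,y_{H+k-1}$ on the superdiagonal and zeros elsewhere. Write $e_i$ for the standard column vectors of length $n-s$. For $\tau\in\IC$ the Schur complement formula gives
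\[
\det\begin{pmatrix}1-M&-\tau y_1\,v\,e_1^{T}\\ -y_{H+k}\,e_{n-s}\,u&1-Y\end{pmatrix}
=P'-\tau\,y_1\cdots y_H\,QG .
\]
This polynomial lies in $\cE_n$. Applying $f$ and taking the coefficient of $\tau^r$ gives $F(QG)=0$. Since $k\ge r^2$, Lemma~\ref{lem:chow} with $E=\cP_{\le1}$ extends this identity to all $Q\in\cP_{\le k}$.

\emph{Step 3: Producing a solution.}
Consider the nonzero partial derivatives of $F$ with respect to $R$, including $F$ itself, that vanish identically at $R=QG$. Let $F^*$ be one of highest order. It has positive degree in $R$. By maximality, its differential $\phi$ at $R=QG$ is a nonzero functional on $\cP_{\le n-H}$. We extend $\phi$ by zero to all power series. Differentiating $F^*(QG)=0$ with respect to $Q$ gives $\phi(Gg)=0$ for $g\in\cP_{\le k}$.

Put $\psi(g):=\phi(P'g)$. Since $P'$ has constant term $1$, we have $\psi\ne0$, and $\psi$ vanishes in degrees greater than $n-H=k+s-1$. Moreover,
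\[
\psi(\rho g)=0\qquad\text{for all } g\in\cP_{\le k}.
\]
The functional $\psi$ is homogeneous of some degree $r^*<r_0$ in $u$, and of the same degree in $v$. Its degree in $M$ is at most $w+r_0s$.

Specialize $Q$ and $y_1,\ldots,y_H$ so that $\psi$ stays nonzero. The displayed equations are homogeneous for the grading $\deg_M\psi_j+j$, so we may replace $\psi$ by a nonzero graded component. As in \eqref{eq:top}, the largest $j$ with $\psi_j\ne0$ exceeds $k$. Put
\[
t_0:=k-r_0\ge0.88\,n,\qquad s_0:=s,\qquad A:=2r_0 .
\]
Then $\Delta=s+2r_0$, and \eqref{eq:standing} holds. The family $(\psi_j)_{j>t_0}$ is a nonzero solution with data $(s,t_0,r^*,r^*,W)$, where
\[
W\le w+r_0s+s+r_0\le2r_0s+s+r_0 .
\]
These data are admissible. Indeed $t_0+r^*<k$, and $W+r^*\le As+\Delta$, and by \eqref{eq:numbers}
\[
(r^*)^2+6AW\le49\,r_0^2s\le49\cdot10^{-5}n^2\le t_0^2 .
\]
This contradicts Proposition~\ref{pro:block}.
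\end{proof}

\begin{thebibliography}{BLMW11}

\bibitem[BIP19]{BIP}
P.~B\"urgisser, C.~Ikenmeyer, and G.~Panova.
No occurrence obstructions in geometric complexity theory.
{\em J. Amer. Math. Soc.}, 32:163--193, 2019.

\bibitem[BLMW11]{BLMW}
P.~B\"urgisser, J.~M. Landsberg, L.~Manivel, and J.~Weyman.
An overview of mathematical issues arising in the geometric complexity theory approach to $\mathrm{VP}\ne\mathrm{VNP}$.
{\em SIAM J. Comput.}, 40:1179--1209, 2011.

\bibitem[CGZ26]{CGZ}
C.-Y. Chang, F.~Gesmundo, and J.~Zuiddam.
Border subrank of higher order tensors and algebras.
arXiv:2604.19872, 2026.

\bibitem[CIM15]{CIM}
M.-W. Cheung, C.~Ikenmeyer, and S.~Mkrtchyan.
Symmetrizing tableaux and the 5th case of the Foulkes conjecture.
arXiv:1509.03944, 2015.

\bibitem[Fou50]{Fou}
H.~O. Foulkes.
Concomitants of the quintic and sextic up to degree four in the coefficients of the ground form.
{\em J. London Math. Soc.}, 25:205--209, 1950.

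\bibitem[Gua15]{Guan}
Y.~Guan.
Brill's equations as a $GL(V)$-module.
arXiv:1508.02293, 2015.

\bibitem[Ike15]{Ike}
C.~Ikenmeyer.
On McKay's propagation theorem for the Foulkes conjecture.
arXiv preprint, 2015.

\bibitem[IP17]{IP}
C.~Ikenmeyer and G.~Panova.
Rectangular Kronecker coefficients and plethysms in geometric complexity theory.
{\em Adv. Math.}, 319:40--66, 2017.

\bibitem[KL14]{KL}
H.~Kadish and J.~M. Landsberg.
Padded polynomials, their cousins, and geometric complexity theory.
{\em Comm. Algebra}, 42:2171--2180, 2014.

\bibitem[LMR13]{LMR}
J.~M. Landsberg, L.~Manivel, and N.~Ressayre.
Hypersurfaces with degenerate duals and the geometric complexity theory program.
{\em Comment. Math. Helv.}, 88:469--484, 2013.

\bibitem[McK08]{McK}
T.~McKay.
On plethysm conjectures of Stanley and Foulkes.
{\em J. Algebra}, 319:2050--2071, 2008.

\bibitem[MN05]{MN}
J.~M\"uller and M.~Neunh\"offer.
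Some computations regarding Foulkes' conjecture.
{\em Experiment. Math.}, 14:277--283, 2005.

\bibitem[OAI26a]{OA1}
OpenAI.
Foulkes' conjecture for the sixth symmetric power.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[OAI26b]{OA2}
OpenAI.
Quadratic stabilization of the canonical Foulkes--Howe map.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Str87]{Str}
V.~Strassen.
Relative bilinear complexity and matrix multiplication.
{\em J. Reine Angew. Math.}, 375/376:406--443, 1987.

\bibitem[VC17]{VC}
P.~Vrana and M.~Christandl.
Entanglement distillation from Greenberger--Horne--Zeilinger shares.
{\em Comm. Math. Phys.}, 352:621--627, 2017.

\end{thebibliography}
\end{document}
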